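# A short proof of the explosion theorem for the Komatu–Loewner slit equation, with the sharp lifetime bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murayama proved that if the chordal Komatu–Loewner equation for slits explodes in finite time, then the distance from the slits to the driving function tends to zero. We give a short proof that treats deterministic and stochastic driving functions together. Its main tools are Hurwitz's theorem, a winding number and Schwarz reflection. We also show that the accompanying lifetime bound $\zeta\ge 2y_0^2$ is false as stated, and we prove the optimal bound $\zeta\ge y_0^2/4$.

## 1. Introduction

### Setting

Fix $N\ge1$. Let $\mathsf{Slit}\subset\mathbb R^{3N}$ be the open set of configurations $\mathbf s=(C_1,\dots,C_N)$ of disjoint, closed, nondegenerate horizontal segments in the upper half-plane $\mathbb H$. Let $y_j$ be the height of $C_j$.

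Write $C_{N+j}$ for the mirror image of $C_j$ in $\mathbb R$. We call all $2N$ segments *slits*, and put
$$\Omega=\widehat{\mathbb C}\setminus\bigcup_{j=1}^{2N}C_j,\qquad R(\xi,\mathbf s)=\min_j\operatorname{dist}(\xi,C_j)\quad(\xi\in\mathbb R).$$

The Komatu–Loewner vector field is $V(z)=-2\pi\Psi_{\mathbf s}(z,\xi)$, where $\Psi_{\mathbf s}$ is the complex Poisson kernel of Brownian motion with darning. We use only the following basic properties, which are part of the construction of the equation; see [CFR, §§5, 6, 9] and [CF, §1, Lemmas 4.1 and 5.6].

- **(V1)** $V(z)-2/(z-\xi)$ is holomorphic on $\Omega$, $V(\infty)=0$, and $V(\bar z)=\overline{V(z)}$.
- **(V2)** $\operatorname{Im}V$ has a constant boundary value on each slit and is nonpositive on $\Omega\cap\mathbb H$. At each slit endpoint $e$, $V$ has a finite limit $V(e)$.
- **(V3)** $V(z)$ is jointly continuous in $(\xi,\mathbf s,z)$ away from the pole and the slits. The endpoint values are locally Lipschitz in $(\xi,\mathbf s)$.

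Given a continuous driving function $\xi(t)$, the *slit equation* is
$$\dot e(t)=V_t(e(t))\qquad\text{for every slit endpoint }e,\tag{1}$$
where $V_t$ is the field of $W_t=(\xi(t),\mathbf s(t))$. We write $R(t)=R(W_t)$ and consider two cases.

- **(D)** $\xi\in C([0,\infty);\mathbb R)$ is given.
- **(S)** $d\xi(t)=\alpha(W_t)\,dB_t+b(W_t)\,dt$, where $B$ is a standard Brownian motion. The functions $\alpha,b$ are locally Lipschitz on $\mathbb R\times\mathsf{Slit}$ and bounded on $\{R>r\}$ for each $r>0$.

In either case there is a unique solution up to an explosion time $\zeta$. If $\zeta<\infty$, the path $(W_t)_{t<\zeta}$ is not contained in any compact subset of $\mathbb R\times\mathsf{Slit}$.

**Theorem A.** *In case (D), and almost surely in case (S),*
$$\zeta<\infty\quad\Longrightarrow\quad\lim_{t\uparrow\zeta}R(t)=0 .$$

**Theorem B.** *Let $y_0=\min_{j\le N}y_j(0)$. In case (D), and almost surely in case (S),*
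$$\zeta\ge y_0^2/4 .$$
*For every $N$, the constant $1/4$ is optimal, even for $\xi\equiv0$.*

### Previous results

Bauer and Friedrich [BF, Theorem 4.1] stated that explosion occurs when the height of some slit tends to zero. Chen, Fukushima and Rohde [CFR] and Chen and Fukushima [CF] established the regularity of the kernel and the local theory of the equation.

Theorem A is the main result of Murayama [M1, Theorems 3.1(i) and 3.2(i)]. In case (S) he also assumes homogeneity and translation invariance of the coefficients, which we do not need. His is the only complete proof I know. The later paper [M3] constructs solutions of the time-reversed equation. I have not been able to consult the monograph [CFM].

The proof in [M1] first converts the evolution into an ordinary Loewner evolution, using [CFS, M2]. It controls the new time parameter by the boundary Harnack principle, and the new driving function by smooth approximation and distortion estimates. It then continues the Loewner evolution and returns to slit domains through a multiply connected kernel theorem. The stochastic case needs an additional argument with the strong Markov property and the Borel–Cantelli lemma.

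Part (ii) of the same two theorems asserts that $\zeta\ge2y_0^2$. **That inequality is false.** Section 4.2 gives an example with $y_0=1$ and $\zeta\le5/8$. The cause is an inverted constant in the proof of [M1, Lemma 3.4]: Koebe's theorem gives $|\Psi|\le4/(\pi r)$, not $1/(4\pi r)$. With this corrected, the argument there gives $\zeta\ge y_0^2/16$. The slip does not affect part (i).

### What is new

The proof of Theorem A in Sections 2 and 3 uses none of the machinery just listed. If $R(t)\not\to0$, we restart the flow of $V_t$ shortly before $\zeta$. On a fixed domain surrounding the slits, this flow has bounded speed, so it converges uniformly to a nonconstant holomorphic function. The existence of that function prevents the slits from colliding or collapsing.

We take no lemma from [M1], and we prove the one property of the flow that we need. Theorem B replaces part (ii) of Murayama's theorems by the best possible statement of that form. Its proof, in Section 4, is not needed for Theorem A.

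## 2. Two lemmas

The first lemma is Murayama's application of Koebe's theorem, with the constant corrected.

**Lemma 1.** *The function $V$ is injective on $\Omega$. If $0<r\le R(\xi,\mathbf s)$, then $|V(z)|\le8/r$ for all $z\in\Omega$ with $|z-\xi|\ge r$, and hence also at the slit endpoints.*

*Proof.* Let $w\in\mathbb C$ be such that $\operatorname{Im}w$ differs from the $2N$ boundary values of $\operatorname{Im}V$. Near any given slit, $V-w$ stays in the upper half-plane or stays in the lower half-plane, so its argument has no increment around that slit. By the argument principle, $V-w$ has as many zeros in $\Omega$ as poles, namely one. Such $w$ are dense and $V$ is an open map, so $V$ is injective.

In particular, $V$ vanishes only at $\infty$. Thus $2/V$ is holomorphic and injective on the disc $|z-\xi|<r$, with value $0$ and derivative $1$ at $\xi$. By Koebe's one-quarter theorem, the image of this disc contains $\{|w|<r/4\}$. By injectivity, $|2/V|\ge r/4$ on the rest of $\Omega$. ∎

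Now let $W_t$ solve (1) on an interval $[0,T)$, with $\xi$ continuous. A *trajectory* is a solution of $\dot z=V_t(z)$ that avoids $\xi(t)$ and the slits. By (V1), (V3) and standard ODE theory, trajectories are unique and depend holomorphically on their starting points. They continue as long as they stay bounded and away from $\xi(t)$ and the slits.

The next fact is known from [CF, §5]. We give a direct proof, using one coordinate around the whole slit in place of the local square-root coordinates of [CF].

**Lemma 2.** *Fix a slit $C_j$ and an interval $[t_0,t_1]\subset[0,T)$.*

1. *For a trajectory started at time $t_0$, the distance $\operatorname{dist}(z(t),C_j(t))$ is bounded away from $0$ on the part of $[t_0,t_1]$ where the trajectory is defined.*
2. *For trajectories defined on all of $[t_0,t_1]$, if $\operatorname{dist}(z(t_0),C_j(t_0))\to0$, then $\operatorname{dist}(z(t_1),C_j(t_1))\to0$.*

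*Proof.* Let the endpoints of $C_j(t)$ be $m(t)\pm\ell(t)$, with $\ell>0$. The map $\theta\mapsto z=m+\ell\cos\theta$ is a covering of $\mathbb C\setminus C_j(t)$ by $\mathbb H$. The quantity $\rho=\operatorname{Im}\theta$ satisfies
$$2\ell\cosh\rho=|z-m-\ell|+|z-m+\ell| .$$
So $\rho$ is a continuous function of $(t,z)$ that vanishes exactly on the slit. Choose $\varepsilon>0$ so that, for all $t\in[t_0,t_1]$, the filled ellipse $\{\rho\le\varepsilon\}$ avoids $\mathbb R$ and the other slits.

In this coordinate a trajectory satisfies
$$\dot\theta=Q_t(\theta):=\frac{\dot m+\dot\ell\cos\theta-V_t(m+\ell\cos\theta)}{\ell\sin\theta}.$$
By (1), $\operatorname{Im}\dot m$ is the boundary value of $\operatorname{Im}V_t$ on $C_j(t)$. Hence the imaginary part of the numerator tends to $0$ as $\operatorname{Im}\theta\downarrow0$. By Schwarz reflection, the numerator extends holomorphically across $\mathbb R$ and is real there. By (1) again, it vanishes on $\pi\mathbb Z$.

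Therefore $Q_t$ is holomorphic on $|\operatorname{Im}\theta|\le\varepsilon$, $2\pi$-periodic, and real on $\mathbb R$. By (V3), there is a constant $K$ with $|Q_t|\le K\varepsilon$ on the line $\operatorname{Im}\theta=\varepsilon$ for all $t\in[t_0,t_1]$. The maximum principle gives
$$|\operatorname{Im}Q_t(\theta)|\le K\operatorname{Im}\theta\qquad(0\le\operatorname{Im}\theta\le\varepsilon).$$
Thus $|\dot\rho|\le K\rho$ along a trajectory whenever $\rho\le\varepsilon$. So $\min(\rho,\varepsilon)$ changes by a factor of at most $e^{K(t_1-t_0)}$ in either direction. Both claims follow. ∎

## 3. Proof of Theorem A

Both cases follow from one deterministic statement.

**Proposition 3.** *Let $W_t$ solve (1) on $[0,T)$, where $T<\infty$ and $\xi$ is continuous on $[0,T)$. Assume:*

> **(H)** *For each $r\in\{1,\frac12,\frac13,\dots\}$ there is $X^r\in C([0,T])$ such that $\xi-X^r$ is constant on every interval on which $R(t)>r$.*

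*Then, as $t\uparrow T$, either $R(t)\to0$ or $W_t$ converges to a point of $\mathbb R\times\mathsf{Slit}$.*

*Proof.* Suppose $R(t)\not\to0$. Fix $r$ as in (H) with $\limsup_{t\uparrow T}R(t)>3r$. Choose $t_0<T$ such that
$$R(t_0)>3r,\qquad \frac8r\,(T-t_0)\le r,\qquad |X^r_t-X^r_{t_0}|\le r\quad(t_0\le t\le T).$$

**Step 1: the slits converge.** From time $t_0$, as long as $R(t)>r$, the point $\xi(t)$ has moved by at most $r$, by (H). So has every slit endpoint, by Lemma 1. Hence $R(t)\ge R(t_0)-2r>r$ during this period, and $R$ can never reach the value $r$.

Thus $R>r$ on $[t_0,T)$. It follows that $\xi(t)$ converges and that the endpoints have speed at most $8/r$. Each $C_j(t)$ therefore converges to a set $C_j(T)$, which is a horizontal segment or a point.

It remains to show that these $2N$ sets are disjoint and that none is a point. Note that a set disjoint from its mirror image does not meet $\mathbb R$.

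**Step 2: the flow converges.** Consider the connected open set
$$G=\{z\in\mathbb C:|z-\xi(t_0)|>3r\}\setminus\bigcup_jC_j(t_0).$$
It surrounds every slit $C_j(t_0)$, because $R(t_0)>3r$. Let $g_t(z)$ be the trajectory with $g_{t_0}(z)=z\in G$.

Exactly as in Step 1, $g_t(z)$ stays at distance more than $r$ from $\xi(t)$ and has speed at most $8/r$. By Lemma 2(1), it exists for all $t<T$. The holomorphic maps $g_t$ therefore converge uniformly on $G$ to a holomorphic map $g_T$. Since $|g_T(z)-z|\le r$ and $G$ is unbounded, $g_T$ is not constant.

Given $p\in C_j(T)$, choose $p_t\in C_j(t)$ with $p_t\to p$. The functions $g_t-p_t$ have no zeros in $G$. By Hurwitz's theorem, neither does $g_T-p$. Thus
$$g_t(G)\cap C_j(t)=\varnothing\qquad\text{for all }j\text{ and all }t\in[t_0,T].\tag{2}$$

**Step 3: no collision.** Let $\gamma$ be a loop in $G$ that winds once around $C_j(t_0)$ and around no other slit. By (2), the loop $g_t\circ\gamma$ has the same winding number about every point of the connected set $C_k(t)$. This integer is continuous in $t\in[t_0,T]$. So it equals $1$ for $k=j$ and $0$ for $k\ne j$. Hence $C_j(T)\cap C_k(T)=\varnothing$ for $k\ne j$.

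**Step 4: no collapse.** Suppose $C_j(T)=\{p\}$. For each $t\in(t_0,T)$, Lemma 2(2) gives
$$\limsup_{z\to C_j(t_0)}|g_T(z)-p|\le\sup_G|g_T-g_t|+\max_{w\in C_j(t)}|w-p| .$$
The right side tends to $0$ as $t\uparrow T$. So $g_T-p$ has boundary value $0$ along the nondegenerate segment $C_j(t_0)$. By Schwarz reflection and the identity theorem, $g_T\equiv p$. This contradicts Step 2. ∎

*Proof of Theorem A.* If $\zeta<\infty$, then $W_t$ cannot converge in $\mathbb R\times\mathsf{Slit}$ as $t\uparrow\zeta$. So it suffices to verify (H) with $T=\zeta$.

In case (D), take $X^r=\xi$.

In case (S), truncate the coefficients as in [M1, §3.5]:
$$X^r_t=\int_0^t\mathbf 1_{\{\tau<\zeta,\ R(\tau)>r\}}\bigl(\alpha(W_\tau)\,dB_\tau+b(W_\tau)\,d\tau\bigr).$$
The integrands are bounded, so $X^r$ is almost surely continuous on all of $[0,\infty)$.

Let $\zeta_n\uparrow\zeta$ be the exit times of $W$ from relatively compact open sets exhausting $\mathbb R\times\mathsf{Slit}$. Stopped at $\zeta_n$, the process $\xi-X^r$ is a continuous semimartingale. Its finite-variation part and its quadratic variation are constant on every interval on which $R>r$.

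Almost surely, a continuous local martingale has the same intervals of constancy as its quadratic variation [RY, Proposition IV.1.13]. Only countably many pairs $(r,n)$ are involved, so (H) holds almost surely on $\{\zeta<\infty\}$. ∎

## 4. Proof of Theorem B

Lemma 1 already bounds the speed of the slits by $8/\min_{j\le N}y_j$. Together with Theorem A, this gives $\zeta\ge y_0^2/16$. The optimal constant needs a sharp estimate of the vertical speed.

### 4.1. The lower bound

**Lemma 4.** *We have $V(z)=2/z+O(|z|^{-2})$ at infinity, and*
$$-\operatorname{Im}V(z)\le\frac2{\operatorname{Im}z}\qquad\text{for all }z\in\mathbb H,$$
*where boundary values are used on the slits.*

The expansion is known [M3, Proposition 3.1]. Our proof of the inequality adapts the idea of Baernstein's star function [B].

*Proof.* Translate so that $\xi=0$. For $z=x+iy$, put
$$h(z)=\frac{V(z)}2-\frac1z,\qquad u=-\frac12\operatorname{Im}V,\qquad v=\frac y{x^2+y^2}.$$
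Then $u-v=-\operatorname{Im}h$. By (V2), $u$ is continuous and nonnegative on $\mathbb H$ and constant on each slit.

**A primitive.** The period of $h\,dz$ around a slit equals that of $\frac12V\,dz$. Compute it on a thin rectangle shrinking to the slit. The vertical sides contribute $o(1)$, by Lemma 1. The imaginary parts of the two horizontal contributions cancel in the limit, by (V2). So the period is real.

By the symmetry in (V1), the periods around a slit and its mirror image then sum to zero. Hence $h$ has no residue at infinity, and $h=O(|z|^{-2})$. This proves the expansion.

It also follows that $q(z)=-\operatorname{Im}\int_\infty^zh$ is single-valued and harmonic on $\Omega$, with $q(\infty)=0$. On horizontal lines in $\mathbb H$ that miss the slits,
$$q(x+iy)=\int_{-\infty}^x(u-v)(\tau+iy)\,d\tau .$$
By dominated convergence, this formula extends $q$ continuously to $\overline{\mathbb H}$, with $q=0$ on $\mathbb R$. Letting $x\to+\infty$ gives
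$$\int_{\mathbb R}u(\tau+iy)\,d\tau=\int_{\mathbb R}v(\tau+iy)\,d\tau=\pi\qquad(y>0).\tag{3}$$

**A maximum principle.** For $x\in\mathbb R$ and $\sigma,y>0$, let $w_\pm=x\pm\sigma+iy$ and define
$$
\begin{aligned}
\Phi(x,\sigma,y)&=\int_{x-\sigma}^{x+\sigma}u(\tau+iy)\,d\tau-2\arctan\frac\sigma y\\
&=q(w_+)-q(w_-)+\Bigl[\arg w_--\arg w_+-2\arctan\frac\sigma y\Bigr].
\end{aligned}\tag{4}
$$
We claim that $\Phi\le0$. Dividing by $2\sigma$ and letting $\sigma\downarrow0$ then gives $u\le1/y$, as required.

Suppose instead that $\Phi$ takes a value $\delta>0$. The bracket in (4) equals $\int_{x-\sigma}^{x+\sigma}v-\int_{-\sigma}^{\sigma}v$, with both integrals at height $y$. It is nonpositive because $v$ is a decreasing function of $|x|$. Using also (3), we see that on the set $\{\Phi\ge\delta\}$,
$$q(w_+)-q(w_-)\ge\delta,\qquad \pi-2\arctan(\sigma/y)\ge\delta .$$

The function $q$ is uniformly continuous on $\overline{\mathbb H}$ and vanishes on $\mathbb R\cup\{\infty\}$. So the first inequality keeps $y$ away from $0$ and $\infty$, and keeps $\sigma$ away from $0$. The second then bounds $\sigma$ above, after which the first bounds $|x|$. Thus $\{\Phi\ge\delta\}$ is compact, and $\Phi$ attains its maximum. Choose a maximum point with $y$ as large as possible.

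At this point neither $w_+$ nor $w_-$ lies on a slit. Indeed, in the variables $x_\pm=x\pm\sigma$,
$$\frac{\partial\Phi}{\partial x_\pm}=\pm\Bigl(u(w_\pm)-\frac y{\sigma^2+y^2}\Bigr),\qquad\sigma=\frac{x_+-x_-}2 .$$
These derivatives vanish at the maximum. Along a closed slit $u$ is constant, so $\partial\Phi/\partial x_\pm$ is strictly increasing in $x_\pm$ there. If $w_\pm$ lay on a slit, even at an endpoint, moving it slightly along the slit would therefore increase $\Phi$.

Hence, with $x$ fixed, every term in the second line of (4) is harmonic in $(\sigma,y)$ near the maximum point. By the maximum principle, $\Phi(x,\cdot,\cdot)$ is constant near that point. This contradicts the maximality of $y$. ∎

By (1) and Lemma 4, $\dot y_j\ge-2/y_j$ for $j\le N$. Therefore
$$R(t)^2\ge\min_{j\le N}y_j(t)^2\ge y_0^2-4t\qquad(t<\zeta).$$
Theorem A now gives $\zeta\ge y_0^2/4$.

### 4.2. Optimality

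Take $\xi\equiv0$, which is also case (S) with $\alpha=b=0$. For $\varepsilon>0$, start from
$$C_j(0)=[-\varepsilon,\varepsilon]+i\bigl(1+(j-1)\varepsilon\bigr),\qquad1\le j\le N.$$
Then $y_0=1$, and all the slits lie in the rectangle
$$E=\{|\operatorname{Re}z|\le\varepsilon,\ |\operatorname{Im}z|\le1+N\varepsilon\}.$$

**Symmetry.** Properties (V1) and (V2) determine $V$. Indeed, the difference of two such functions has no pole. By the count in Lemma 1 it omits a dense set of values, so it is constant, and it vanishes at $\infty$.

Consequently (1) is invariant under reflection in $i\mathbb R$. By uniqueness of solutions, the slits remain symmetric about $i\mathbb R$, and $V_t(-\bar z)=-\overline{V_t(z)}$. Since $V_t$ is injective, $\operatorname{Re}V_t$ vanishes only on $i\mathbb R$. The left and right halves of $\Omega$ are connected and $V_t(z)\sim2/z$ at $0$, so $\operatorname{Re}V_t(z)$ has the sign of $\operatorname{Re}z$.

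**The flow outside $E$.** It follows that $|\operatorname{Re}z(t)|$ is nondecreasing along trajectories. A trajectory starting in $i\mathbb R\setminus E$ stays on $i\mathbb R$, where a slit separates it from $0$. So every trajectory starting outside $E$ stays away from $0$ on compact subintervals of $[0,\zeta)$. By Lemmas 1 and 2, it exists on all of $[0,\zeta)$.

For $t<\zeta$, the flow $g_t$ started at time $0$ is therefore holomorphic and injective on $\mathbb C\setminus E$. The expansion in Lemma 4 is locally uniform in time, by Lemma 1 and Cauchy's estimates. Integrating it gives
$$g_t(z)=z+\frac{2t}z+O(|z|^{-2}).$$

**The area theorem.** Fix $\lambda>1/2$. The map $\phi(w)=w-1/(4w)$ sends $\{|w|>\lambda\}$ conformally onto the exterior of an ellipse surrounding $[-i,i]$. For small $\varepsilon$ this ellipse also surrounds $E$. Then
$$g_t(\phi(w))=w+\frac{2t-1/4}{w}+O(|w|^{-2})$$
is univalent on $\{|w|>\lambda\}$. The area theorem gives $|2t-1/4|\le\lambda^2$ for every $t<\zeta$. Hence
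$$\zeta\le\frac18+\frac{\lambda^2}2 .$$
The right side tends to $1/4$ as $\lambda\downarrow1/2$. This completes the proof of Theorem B. ∎

For a concrete example, take $N=1$, $\varepsilon=1/10$ and $\lambda=1$. The ellipse has horizontal semi-axis $3/4$ and vertical semi-axis $5/4$, so it surrounds $E$. The slit $[-\frac1{10},\frac1{10}]+i$ with $\xi\equiv0$ therefore has $\zeta\le5/8<2=2y_0^2$.
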